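# Sharp isoperimetric stability without independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $S$ be finite non-empty subsets of an abelian group, with $|S|=n$, and suppose that the edge boundary of $A$ with respect to $S$ is at most $(1-\gamma)n|A|$. Lev proved that $|A|\ge 4^{(1-1/d)\gamma n}$ if $S$ is independent and its elements have order at least $d$. We prove that $|A|\ge\min(d,4)^{\gamma n}$, assuming only that $S$ satisfies no non-trivial relation with coefficients of absolute value less than $d$. Under this hypothesis we determine the optimal exponent for all $d$ and $\gamma$. The result follows from a local inequality that requires no hypothesis on $S$. We also obtain the sharp constant in the Shkredov–Yekhanin bound for popular differences, answer Lev's questions on generating sets, and prove a structure theorem for near-extremal sets in the dissociated case.

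## 1. Introduction

Logarithms are natural unless a base is shown. Except in Section 7, $G$ is an abelian group. For finite non-empty $A,S\subseteq G$ and $s\in G$, put
$$
\gamma_s(A)=\frac{|\{a\in A: a+s\in A\}|}{|A|},\qquad
\partial_S(A)=|\{(a,s)\in A\times S:a+s\notin A\}|.
$$
Thus $\partial_S(A)=|A|\sum_{s\in S}(1-\gamma_s(A))$. Lev [7] asked how small $A$ can be if
$$
\partial_S(A)\le(1-\gamma)n|A|,\qquad 0<\gamma\le1. \tag{1}
$$
Here $n=|S|$ unless stated otherwise.

For an integer $d\ge1$, let $F_d$ be the largest convex function on $[0,1]$ satisfying
$$
F_d(1-1/t)\le\log t\quad(t=1,2,\dots),\qquad F_d(1)\le\log d. \tag{2}
$$
It is an explicit piecewise linear function, described in Section 2. We have $F_d(\gamma)\ge\gamma\log\min(d,4)$, with equality if $d\le4$ or $\gamma\le1/2$.

### 1.1. Previous results

**Independent sets.** The set $S$ is *independent* if the sum of the cyclic groups $\langle s\rangle$, $s\in S$, is direct. The main theorem of [7] says that (1) then implies
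$$
|A|\ge4^{(1-1/d)\gamma n},
$$
where $d$ is the least order of an element of $S$.

In this case the Cayley graph on $\langle S\rangle$ is a Cartesian product, so the isoperimetric theory of products applies; see Bollobás and Leader [1], Tillich [10], and Diskin and Samotij [2]. In particular, [2, Theorem 1], applied to products of cycles, gives the optimal exponent for independent sets: $|A|\ge e^{nF_d(\gamma)}$. Both Lev's compressions and the entropy argument of [2] use the product structure.

**Dissociated sets.** The set $S$ is *dissociated* if its subset sums are distinct. Fourier analysis then gives $|A|\ge e^{c\gamma^2n}$, as observed by Bloom [7, Section 5]; see also Sanders [8, Proposition 4.1].

The best previous result that I know of is due to Shkredov and Yekhanin [9, Theorem 3.1]. They showed that every dissociated subset of the set of popular differences
$$
P_\gamma(A)=\{s\in G:\gamma_s(A)\ge\gamma\}
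$$
has size at most $C\gamma^{-1}\log_2|A|$. Their argument gives $C=16$. It uses only the total number of edges, so it also shows that (1) implies $|A|\ge2^{\gamma n/C}$. Lev [7] found the sharp constant in groups of exponent $2$ and $3$, where dissociated sets are independent.

**Generating sets.** If $S$ generates a finite group $G$ of exponent $m$, then $\partial_S(A)\ge(e/m)|A|\log(|G|/|A|)$, by Lev [6]; see [5] for a refinement. For $G=C_m^n$ with $m\le4$, condition (1) with $n=\operatorname{rk}G$ implies $|A|\ge m^{\gamma n}$ [7, Theorem 1].

In [7, Section 5], Lev asked whether his main theorem holds for every generating set, with $n=\operatorname{rk}G$. He also asked whether the factor $1-1/d$ can be dropped for homocyclic groups of exponent at least $5$.

### 1.2. New results

Call $S$ **$d$-proper** if the $d^{|S|}$ sums $\sum_{s\in S}x_ss$, with integers $0\le x_s<d$, are distinct. Equivalently, $S$ satisfies no non-trivial relation with coefficients of absolute value less than $d$.

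Thus $2$-proper means dissociated. An independent set whose elements have order at least $d$ is $d$-proper, but properness is much weaker. For example, $\{1,d,\dots,d^{n-1}\}\subset\mathbb Z$ is $d$-proper, although no two of its elements are independent.

**Theorem 1.** *Let $d\ge2$, and let $S$ be a $d$-proper set of size $n$ in any abelian group. If (1) holds, then*
$$
|A|\ \ge\ e^{nF_d(\gamma)}\ \ge\ \min(d,4)^{\gamma n}.
$$
*For every $\gamma\in(0,1)$ and $n\ge1/(1-\gamma)$, the first bound is attained up to a factor depending only on $d$. This holds both in $C_d^n$ and in $\mathbb Z$.*

In particular, $|A|\ge2^{\gamma n}$ for every dissociated $S$. Excluding relations with coefficients in $[-3,3]$ already gives $|A|\ge4^{\gamma n}$. The new content is that the optimal bound for the torus holds without any product structure.

Theorem 1 follows from a local statement about arbitrary group elements.

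**Theorem 2.** *Let $A\subseteq G$ be finite and non-empty, let $s_1,\dots,s_n\in G$, and let $d_1,\dots,d_n$ be positive integers. There is $y\in G$ such that*
$$
\Big|\Big\{x\in\prod_{i=1}^n\{0,\dots,d_i-1\}:\ y+\sum_{i=1}^nx_is_i\in A\Big\}\Big|
\ \ge\ \exp\Big(\sum_{i=1}^nF_{d_i}(\gamma_{s_i}(A))\Big).
$$

This strengthens Lev's theorem even for the standard basis of $\mathbb Z^n$. There he proves that (1) forces $A$ to have at least $4^{\gamma n}$ points. Theorem 2 finds that many in a single $4\times\dots\times4$ box.

Let $\dim_d(P)$ be the largest size of a $d$-proper subset of $P$, so that $\dim_2$ is the usual additive dimension.

**Corollary 3.** *For $d\ge2$ and $0<\gamma\le1$,*
$$
\dim_d(P_\gamma(A))\le\frac{\log|A|}{F_d(\gamma)}.
\qquad\text{In particular,}\qquad
\dim_2(P_\gamma(A))\le\gamma^{-1}\log_2|A|.
$$
*For each $d$ and $\gamma\in(0,1)$, there are arbitrarily large sets $A\subset\mathbb Z$ attaining the bound up to an additive error $O_{d,\gamma}(\log\log|A|)$.*

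So the best value of the Shkredov–Yekhanin constant $C$ above is $1$, even for sets of integers.

For $\lambda\ge0$, put $c(\lambda)=\min\{\log t+\lambda/t:\ t=1,2,\dots\}$.

**Theorem 4.** *Let $G=C_{m_1}\oplus\dots\oplus C_{m_n}$, where $2\le m_1\mid m_2\mid\dots\mid m_n$, and let $S$ be a generating set of any size. For every non-empty $A\subseteq G$ and $\lambda\ge0$,*
$$
\log|A|+\lambda\frac{\partial_S(A)}{|A|}\ \ge\ \sum_{j=1}^n\min\{\log m_j,\,c(\lambda)\}. \tag{3}
$$
*For every $G$ and $\lambda$, equality is attained by the standard basis and a box. If (1) holds with $n=\operatorname{rk}G$, then*
$$
|A|\ge e^{nF_{m_1}(\gamma)}\ge\min(m_1,4)^{\gamma n}.
$$

Hence $|A|\ge4^{\gamma n}$ for every generating set of $C_m^n$ with $m\ge4$, so the factor $1-1/d$ can be dropped there. Lev's question for general groups has a negative answer as posed (Section 5). Theorem 4 gives a positive answer when $d$ is replaced by $m_1$.

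Lev also asked about the structure of sets with small boundary. For dissociated $S$ we describe the sets that come within a constant factor of Theorem 1. Write $\Sigma(T)$ for the set of subset sums of $T$.

**Theorem 5.** *For all $K,\varepsilon>0$ there is $L=L(K,\varepsilon)$ with the following property. Suppose that $S$ is dissociated, (1) holds, and $|A|\le2^{\gamma n+K}$. Then there is a union $U$ of at most $L$ sets of the form $g+\Sigma(T)$, with $g\in G$ and $T\subseteq S$, such that $|A\triangle U|\le\varepsilon|A|$.*

This extends a theorem of Keevash and Long [4] from the cube to all dissociated sets. Its proof uses their theorem and the edge-isoperimetric inequality for the cube. All other proofs are self-contained. Section 7 gives a version of Theorem 2 for non-abelian groups.

**Method.** A natural approach is to average a grid inequality over all translates of a box. This loses the proportion $1/d$ of the edges that cross the walls of the box, and is sharp only for $d=2$. We instead centre the box at a random point of $A$ and enlarge it one direction at a time. A reflection argument bounds the gain at each step. The use of convex minorants, one coordinate at a time, is in the spirit of [2, 10].

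## 2. The function $F_d$

The zero function satisfies (2), so $F_d\ge0$ and $F_d(0)=0$. By convexity, $F_d$ is non-decreasing. Also $F_1=0$.

Let $d\ge2$. The points $Q_t=(1-1/t,\log t)$ lie on the graph of the convex function $-\log(1-\gamma)$. The segment from $Q_t$ to $Q_*=(1,\log d)$ has slope $t\log(d/t)$. Choose a positive integer $\tau$ maximizing this slope; then $\tau<d$. Every $Q_t$ lies on or above the line $Q_\tau Q_*$. Consequently, the graph of $F_d$ is the polygonal line
$$
Q_1,\ Q_2,\ \dots,\ Q_\tau,\ Q_*. \tag{4}
$$
Its slopes are at most $\tau\log(d/\tau)\le d/e$.

For every positive integer $t$ we have $\log t\ge(1-1/t)\log4$. This is an equality for $t=1,2$, is equivalent to $27\ge16$ for $t=3$, and is clear for $t\ge4$. Therefore the function $\gamma\log\min(d,4)$ satisfies (2), and
$$
F_d(\gamma)\ge\gamma\log\min(d,4). \tag{5}
$$
Convexity and (2) give equality when $d\le4$ or $\gamma\le1/2$.

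Similarly, for $\lambda\ge0$ the affine function $\min\{\log d,c(\lambda)\}-\lambda(1-\gamma)$ satisfies (2). Hence
$$
F_d(\gamma)+\lambda(1-\gamma)\ge\min\{\log d,c(\lambda)\}. \tag{6}
$$

## 3. The local inequality

Define a random interval $J_d$ of $d$ integers as follows.

- If $d=2k+1$, then $J_d=\{-k,\dots,k\}$.
- If $d=2k$, then $J_d$ is $\{-k,\dots,k-1\}$ or $\{-k+1,\dots,k\}$, each with probability $1/2$.

We always have $0\in J_d$. For a function $w$ and a finite set $W$, write $w(W)=\sum_{z\in W}w(z)$.

**Lemma 6.** *Let $d,t\ge1$ and $I=\{0,\dots,t-1\}$. If $w:\mathbb Z\to[0,\infty)$ is positive on $I$, then*
$$
\sum_{j\in I}\mathbb E\log\frac{w(j+J_d)}{w(j)}\ \ge\ t\,F_d(1-1/t). \tag{7}
$$

*Proof.* For $d=1$ both sides vanish. Let $d\ge2$ and $k=\lfloor d/2\rfloor$.

Suppose first that $t\le k$. Then $j+J_d\supseteq I$ for every $j\in I$. By the AM–GM inequality,
$$
\log w(j+J_d)\ge\log t+\frac1t\sum_{v\in I}\log w(v).
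$$
So the left side of (7) is at least $t\log t$, which suffices by (2).

Now suppose that $t>k$, so that $d<2t$. Let $\rho:\mathbb R\to[-\frac12,t-\frac12]$ be the folding map. It is the identity on $[-\frac12,t-\frac12]$ and satisfies
$$
\rho(-1-z)=\rho(z)=\rho(z+2t).
$$
This map is $1$-Lipschitz and sends $\mathbb Z$ onto $I$. The preimage of $v\in I$ consists of the two residue classes $v$ and $-1-v$ modulo $2t$. Put $\phi(z)=\log w(\rho(z))$ for $z\in\mathbb Z$.

*Step 1: a single window.* Fix $j\in I$ and a value of $J_d$, and put $W=j+J_d$. The midpoint of $W$ is $j$ or $j\pm\frac12$, so it is fixed by $\rho$. Since $\rho$ is $1$-Lipschitz, it follows that $\rho(W)\subseteq W\cap I$.

For $z\in W$, let $m(z)$ be the number of $z'\in W$ with $\rho(z')=\rho(z)$. Since $|W|<2t$, we have $m(z)\in\{1,2\}$. Each non-empty fibre of $\rho|_W$ contains exactly one point of $I$. Thus exactly $2|W\setminus I|$ points of $W$ have $m(z)=2$. Now
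$$
w(W)\ge w(W\cap I)=\sum_{z\in W}\frac{w(\rho(z))}{m(z)}.
$$
Applying AM–GM to these $d$ terms gives
$$
\log w(W)\ge\log d+\frac1d\sum_{z\in W}\phi(z)-2\log2\cdot\frac{|W\setminus I|}{d}. \tag{8}
$$

*Step 2: summing over windows.* Choose $J_d$, and then choose $D$ uniformly from $J_d$. The distribution of $D$ is symmetric about $0$. For either parity of $d$, direct summation gives $\mathbb E|D|=k(d-k)/d$.

For every integer $a$, the symmetry and periodicity of $\phi$ give
$$
\sum_{j\in I}\big(\phi(j+a)+\phi(j-a)\big)=\sum_{z=-t}^{t-1}\phi(z+a)=2\sum_{j\in I}\log w(j).
$$
Hence $\sum_{j\in I}\mathbb E\phi(j+D)=\sum_{j\in I}\log w(j)$.

At most $|a|$ elements $j\in I$ have $j+a\notin I$. Hence $\sum_{j\in I}\mathbb P(j+D\notin I)\le\mathbb E|D|$.

Taking expectations in (8) and summing over $j$, we find that the left side of (7) is at least
$$
t\log d-\frac{2k(d-k)}d\log2. \tag{9}
$$

*Step 3: comparison with $F_d$.* We have
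$$
\frac{2(d-k)}d\log2\le\log\frac dk.
$$
For even $d$ this is an equality. For odd $d$ the left side is $(1+1/d)\log2$, while the right side is $\log2+\log\frac d{d-1}\ge\log2+1/d$.

So (9) is at least $k\log k+(t-k)\log d$. Finally,
$$
1-\frac1t=\frac kt\Big(1-\frac1k\Big)+\frac{t-k}t\cdot1.
$$
Convexity and (2) therefore give $tF_d(1-1/t)\le k\log k+(t-k)\log d$. ∎

For a finitely supported probability mass function $f$ on $G$, put
$$
\gamma_s(f)=\sum_{x\in G}\min\{f(x),f(x+s)\}.
$$
If $f$ is uniform on $A$, this equals $\gamma_s(A)$.

**Lemma 7.** *Let $f$ be a finitely supported probability mass function on $G$, and let $w:G\to[0,\infty)$ be positive on its support. Fix $s\in G$ and $d\ge1$. For $x$ in the support of $f$, define*
$$
\Delta(x)=\mathbb E\log\frac{\sum_{u\in J_d}w(x+us)}{w(x)}.
$$
*Then $\sum_xf(x)\Delta(x)\ge F_d(\gamma_s(f))$.*

*Proof.* Every subset $B$ of the support of $f$ splits into *pieces* of two kinds:

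- entire finite cosets of $\langle s\rangle$;
- runs $\{a,a+s,\dots,a+(t-1)s\}$ of $t$ distinct elements, with $a-s\notin B$ and $a+ts\notin B$.

For a piece $C$, let $e(C)$ count the $x\in C$ with $x+s\in B$. So $e(C)=|C|$ for a coset, and $e(C)=|C|-1$ for a run. We claim that
$$
\sum_{x\in C}\Delta(x)\ge|C|\,F_d\big(e(C)/|C|\big). \tag{10}
$$
For a run, this is Lemma 6 applied to the function $j\mapsto w(a+js)$ on $\mathbb Z$. For a coset, AM–GM gives
$$
\log\sum_{u\in J_d}w(x+us)\ge\log d+\frac1d\sum_{u\in J_d}\log w(x+us).
$$
Each map $x\mapsto x+us$ permutes $C$. Summing over $x\in C$ therefore yields $\sum_{x\in C}\Delta(x)\ge|C|\log d\ge|C|F_d(1)$. This proves (10).

Let $h_1<\dots<h_r$ be the positive values of $f$, and put $h_0=0$. Split each level set $\{f\ge h_\nu\}$, $1\le\nu\le r$, into pieces, and give each of its pieces the weight $\alpha_C=h_\nu-h_{\nu-1}$. Summing over the pieces of all levels, we have
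$$
f=\sum_C\alpha_C1_C,\qquad\sum_C\alpha_C|C|=1,\qquad\sum_C\alpha_Ce(C)=\gamma_s(f).
$$
By (10) and Jensen's inequality,
$$
\sum_xf(x)\Delta(x)\ge\sum_C\alpha_C|C|\,F_d\big(e(C)/|C|\big)\ge F_d(\gamma_s(f)).\qquad∎
$$

**Proof of Theorem 2.** Define
$$
w_0=1_A,\qquad w_i(y)=\sum_{u=0}^{d_i-1}w_{i-1}(y+us_i)\quad(1\le i\le n).
$$
Then $w_n(y)$ is the cardinality in the theorem.

Choose $X_0$ uniformly from $A$, and choose random intervals $J^{(i)}$ distributed as $J_{d_i}$, all independently. Put
$$
X_i=X_{i-1}+(\min J^{(i)})\,s_i.
$$
Then
$$
w_i(X_i)=\sum_{u\in J^{(i)}}w_{i-1}(X_{i-1}+us_i).
$$
Since $0\in J^{(i)}$, induction shows that $w_i(X_i)\ge1$ always.

Let $f_i$ be the distribution of $X_i$. It is a convex combination of translates of $f_0$. The functional $f\mapsto\gamma_s(f)$ is concave and translation invariant, so $\gamma_s(f_i)\ge\gamma_s(A)$ for every $s\in G$.

Apply Lemma 7 to $f_{i-1}$, $w_{i-1}$, $s_i$ and $d_i$. Since $J^{(i)}$ is independent of $X_{i-1}$, we obtain
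$$
\mathbb E\log w_i(X_i)-\mathbb E\log w_{i-1}(X_{i-1})
\ge F_{d_i}(\gamma_{s_i}(f_{i-1}))\ge F_{d_i}(\gamma_{s_i}(A)).
$$
Summing over $i$ and using $w_0(X_0)=1$ gives
$$
\mathbb E\log w_n(X_n)\ge\sum_{i=1}^nF_{d_i}(\gamma_{s_i}(A)).
$$
So some value $y$ of $X_n$ has the required property. ∎

**Proof of the lower bound in Theorem 1.** Apply Theorem 2 to the elements of $S$, with every $d_i=d$. Since $S$ is $d$-proper, the cardinality in that theorem is at most $|A|$. Condition (1) says that $\sum_{s\in S}\gamma_s(A)\ge\gamma n$. As $F_d$ is convex and non-decreasing,
$$
\log|A|\ge\sum_{s\in S}F_d(\gamma_s(A))\ge nF_d(\gamma).
$$
The second inequality in Theorem 1 follows from (5). ∎

## 4. Sharpness and popular differences

Fix $d\ge2$. Put $\theta_t=1-1/t$ for $1\le t<d$, and $\theta_d=1$. By (4), every vertex of the graph of $F_d$ has the form $(\theta_t,\log t)$ with $1\le t\le d$.

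Given $\gamma'\in[0,1]$, write $(\gamma',F_d(\gamma'))$ as a convex combination of two adjacent vertices. Round the weight of the right-hand vertex up to a multiple of $1/n$. This produces integers $d\ge t_0\ge\dots\ge t_{n-1}\ge1$ with
$$
\sum_i\theta_{t_i}\ge\gamma'n,\qquad\sum_i\log t_i\le nF_d(\gamma')+\log d. \tag{11}
$$

**Proof of sharpness in Theorem 1.** In $C_d^n$, let $S=\{e_0,\dots,e_{n-1}\}$ be the standard basis and take $\gamma'=\gamma$. The box $A=\prod_i\{0,\dots,t_i-1\}$ has $\gamma_{e_i}(A)=\theta_{t_i}$. It therefore satisfies (1), and $|A|\le d\,e^{nF_d(\gamma)}$. This is the usual product example, as in [2].

In $\mathbb Z$, let $S=\{1,d,\dots,d^{n-1}\}$ and
$$
B=\Big\{\sum_{i=0}^{n-1}x_id^i:\ 0\le x_i<t_i\Big\}. \tag{12}
$$
Addition in base $d$ gives the following estimates, whatever the order of the $t_i$:
$$
\gamma_{d^i}(B)\ge\theta_{t_i}\ \text{ if }t_i<d,\qquad
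\gamma_{d^i}(B)\ge1-d^{-\ell}\ \text{ if }t_i=\dots=t_{i+\ell-1}=d. \tag{13}
$$
In our sequence the entries equal to $d$ form an initial block. Hence
$$
\sum_i\gamma_{d^i}(B)\ge\gamma'n-\sum_{\ell\ge1}d^{-\ell}\ge\gamma'n-1.
$$
Take $\gamma'=\gamma+1/n\le1$. Then $B$ satisfies (1). Since the slopes of $F_d$ are at most $d/e$, (11) gives $|B|\le d\,e^{d/e}\,e^{nF_d(\gamma)}$. ∎

**Proof of Corollary 3.** Every non-empty $S\subseteq P_\gamma(A)$ satisfies (1), so the upper bound follows from Theorem 1.

For sharpness, let $n$ be large, and put $\ell=\lceil\log_2n\rceil$ and $\gamma'=\gamma+(\ell+1)/n\le1$. Choose $(t_i)$ as in (11). Let $B_0,\dots,B_{n-1}\subseteq[0,d^n)$ be the sets (12) defined by the $n$ cyclic shifts of this sequence. They all have the same size. Form the disjoint union
$$
A=\bigcup_{j=0}^{n-1}(B_j+jd^n).
$$
Then $\log|A|\le nF_d(\gamma)+O_d(\log n)$.

Fix $0\le i\le n-\ell$. The entries equal to $d$ form a cyclic interval. So there are at most $\ell$ shifts in which entry $i$ equals $d$ but entries $i,\dots,i+\ell-1$ do not all equal $d$. For every other shift $j$, (13) gives $\gamma_{d^i}(B_j)\ge\theta_t-1/n$, where $t$ is entry $i$ of that shift. Therefore
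$$
\gamma_{d^i}(A)\ge\frac1n\sum_j\gamma_{d^i}(B_j)\ge\gamma'-\frac{\ell+1}n=\gamma.
$$
Thus $\dim_d(P_\gamma(A))\ge n-\ell+1$. The upper bound now shows that $\log|A|$ has order $n$, and the claim follows. ∎

**Remark.** Lev [7, Section 5] also asked for the best coefficient in his bound for *independent* subsets of $P_\gamma(A)$, in homocyclic groups of exponent $m>3$. Let $p$ be the least prime factor of $m$. An independent set of non-zero elements is $p$-proper, so such a subset of $P_\gamma(A)$ has size at most $\log|A|/F_p(\gamma)$.

This is asymptotically sharp for every $\gamma$. Take $d=p$ and $\gamma'=\gamma$ in (11). Place the $n$ cyclic shifts of the corresponding box in distinct cosets of $C_p^n$ inside $C_p^{2n}\le C_m^{2n}$. For their union $A$, all $n$ basis vectors of $C_p^n$ lie in $P_\gamma(A)$, and $\log|A|\le nF_p(\gamma)+\log(pn)$.

## 5. Generating sets

**Proof of Theorem 4.** Write $S=\{s_1,\dots,s_r\}$. Put $H_0=\{0\}$, $H_i=\langle s_1,\dots,s_i\rangle$ and $d_i=[H_i:H_{i-1}]$. Then $\prod_id_i=|G|$.

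The sums $\sum_ix_is_i$ with $0\le x_i<d_i$ are distinct. To see this, take the largest index $i$ at which two coefficient vectors differ, and reduce modulo $H_{i-1}$. Writing $c=c(\lambda)\ge0$, we deduce from Theorem 2 and (6) that
$$
\log|A|+\lambda\frac{\partial_S(A)}{|A|}\ge\sum_{i=1}^r\min\{\log d_i,c\}. \tag{14}
$$

Let $T=\{i:\log d_i>c\}$ and $k=|T|$. If $k\ge n$, the right side of (14) is at least $nc$, and (3) follows.

Suppose that $k<n$. Put $H=\langle s_i:i\in T\rangle$ and $q=m_{n-k}$. The group $H/qH$ is generated by $k$ elements and has exponent dividing $q$. Using the distinctness of the sums above, we get
$$
\prod_{i\in T}d_i\le|H|=|H/qH|\,|qH|\le q^k|qG|=\prod_{j>n-k}m_j.
$$
The right side of (14) therefore equals
$$
kc+\log|G|-\sum_{i\in T}\log d_i
\ \ge\ kc+\sum_{j\le n-k}\log m_j
\ \ge\ \sum_{j=1}^n\min\{\log m_j,c\}.
$$
This proves (3).

For equality, let $S$ be the standard basis, and let $t$ attain the minimum defining $c(\lambda)$. Let the $j$th factor of the box $A$ be all of $C_{m_j}$ if $\log m_j\le c$. Otherwise $t<m_j$, and we take an interval of length $t$. The $j$th factor then contributes exactly $\min\{\log m_j,c\}$ to the left side of (3).

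Finally, assume (1) with $n=\operatorname{rk}G$. Let $x\mapsto b-\lambda(1-x)$, with $\lambda\ge0$, be a supporting line of $F_{m_1}$ at $\gamma$. By (2), $b\le\min\{\log m_1,c(\lambda)\}$. So (3) gives
$$
\log|A|\ge nb-\lambda(1-\gamma)n=nF_{m_1}(\gamma).\qquad∎
$$

**A counterexample.** Lev asked whether (1), with $n=\operatorname{rk}G$, implies $|A|\ge4^{(1-1/d)\gamma n}$ for every generating set $S$ whose least element order is $d$. Take $n\ge3$ and
$$
G=C_2^{n-1}\oplus C_4,\qquad S=\{e_1+e_n,\dots,e_{n-1}+e_n,\ e_n\}.
$$
Every element of $S$ has order $4$. The set $A=G$ satisfies (1) with $\gamma=1$, but $|A|=2^{n+1}<4^{3n/4}$.

## 6. The structure of near-extremal sets

For non-empty $B\subseteq\{0,1\}^n$, let $\delta(B)$ be the average degree of the subgraph of the cube induced by $B$. We use two published results.

- **The edge-isoperimetric inequality for the cube** [3]: $\delta(B)\le\log_2|B|$.
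- **The Keevash–Long theorem** [4]: for all $M,\eta>0$ there is $L_0(M,\eta)$, independent of $n$, with the following property. If $\delta(B)\ge\log_2|B|-M$, then $B$ differs in at most $\eta|B|$ points from a union of at most $L_0(M,\eta)$ subcubes.

**Proof of Theorem 5.** Write $S=\{s_1,\dots,s_n\}$. For $y\in G$, the map $\pi_y(x)=y+\sum_ix_is_i$ is injective on $\{0,1\}^n$. For $R\subseteq A$, put $R_y=\pi_y^{-1}(R)$. Then $\sum_y|R_y|=2^n|R|$. In particular,
$$
\mu(y)=\frac{|A_y|}{2^n|A|}
$$
is a probability distribution. We consider only $y$ in its support.

A pair $a,a+s_i\in A$, together with one of the $2^{n-1}$ cube edges $(x,x+e_i)$, determines a unique $y$ with $\pi_y(x)=a$. Double counting gives
$$
\mathbb E_\mu\,\delta(A_y)=\sum_i\gamma_{s_i}(A)\ge\gamma n\ge\log_2|A|-K.
$$
On the other hand, $\delta(A_y)\le\log_2|A_y|\le\log_2|A|$ for every $y$.

Put $\eta=\varepsilon/3$ and $M=K/\eta$. Call $y$ *good* if $\delta(A_y)\ge\log_2|A|-M$. By Markov's inequality, the good points have $\mu$-measure at least $1-\eta$. Every good $y$ satisfies
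$$
|A_y|\ge2^{-M}|A|,\qquad\delta(A_y)\ge\log_2|A_y|-M. \tag{15}
$$

Suppose that $R\subseteq A$ and $|R|>2\eta|A|$. Then
$$
\mathbb E_\mu\frac{|R_y|}{|A_y|}=\frac{|R|}{|A|}>2\eta.
$$
The points that are not good contribute at most $\eta$ to this expectation. Hence some good $y$ has $|R_y|>\eta|A_y|\ge\eta2^{-M}|A|$.

Apply this repeatedly, with $R$ the part of $A$ not yet covered by the chosen sets $\pi_y(A_y)$. We obtain at most $N=2^M/\eta$ good points $y$ whose sets $\pi_y(A_y)\subseteq A$ cover all but at most $2\eta|A|$ elements of $A$.

By (15) and the Keevash–Long theorem, each chosen $A_y$ differs in at most $(\eta/N)|A|$ points from a union of at most $L_0(M,\eta/N)$ subcubes. The image of a subcube under $\pi_y$ has the form $g+\Sigma(T)$ with $T\subseteq S$. Let $U$ be the union of all these images. There are at most $N\,L_0(M,\eta/N)$ of them, and
$$
|A\triangle U|\le2\eta|A|+N\cdot\frac\eta N|A|=\varepsilon|A|.\qquad∎
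$$

## 7. Non-abelian groups

For boxes with odd side lengths, commutativity is unnecessary. In an arbitrary group, put $\gamma_s(A)=|\{a\in A:as\in A\}|/|A|$.

**Theorem 8.** *Let $A$ be a finite non-empty subset of any group $G$. Let $s_1,\dots,s_n\in G$, and let $k_1,\dots,k_n\ge0$ be integers. There is $a\in A$ such that*
$$
\big|\{x\in\mathbb Z^n:\ |x_i|\le k_i\text{ for all }i,\ \ as_1^{x_1}\cdots s_n^{x_n}\in A\}\big|
\ge\exp\Big(\sum_{i=1}^nF_{2k_i+1}(\gamma_{s_i}(A))\Big).
$$

*Proof.* Lemma 7 and its proof remain valid with $xs^u$ in place of $x+us$, using the cosets $x\langle s\rangle$. Put
$$
w_n=1_A,\qquad w_{i-1}(x)=\sum_{|u|\le k_i}w_i(xs_i^u)\quad(1\le i\le n).
$$
All these functions are positive on $A$, and $w_0(a)$ is the cardinality in the statement.

Let $X$ be uniform on $A$. The interval $J_{2k_i+1}=\{-k_i,\dots,k_i\}$ is deterministic, so Lemma 7 gives
$$
\mathbb E\log w_{i-1}(X)-\mathbb E\log w_i(X)\ge F_{2k_i+1}(\gamma_{s_i}(A)).
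$$
Sum over $i$ and choose $a\in A$ maximizing $w_0$. ∎

For example, suppose that the products $s_1^{x_1}\cdots s_n^{x_n}$ with $|x_i|\le2$ are distinct. Then, in any group, $\sum_i\gamma_{s_i}(A)\ge\gamma n$ implies $|A|\ge4^{\gamma n}$.
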